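\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bN}{\overline{\mathbb{N}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathfrak{M}_\bullet}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}_\bullet}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\cl}{cl}

\title{Gromov--Hausdorff-type topologies on boundedly-compact\\ metric spaces without metrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rooted boundedly-compact metric spaces carrying an additional structure given by a functor $\tau$. Noda proved that two natural notions of convergence for such spaces agree and define a Polish topology, assuming among other things that $\tau$ has a stable functorial metric. We show that continuity of $\tau$ along embeddings already makes the two notions agree and come from a topology. No metric is needed, and this solves a problem posed by Noda. For upper semicontinuous $\tau$ we give a necessary and sufficient condition for Polishness. Finally, we determine whether it is enough that each $\tau(X)$ be Polish. This statement is equivalent to a principle about $F_\sigma$ subsets of the Baire space, and it is independent of ZFC.
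\end{abstract}

\tableofcontents

\section{Introduction}

Scaling limits of random trees, graphs and maps are usually stated in the Gromov--Hausdorff topology \cite{Gr} or one of its variants. The spaces that occur are often non-compact, and they often carry further data, such as a measure, a curve or the law of a process. To apply the theory of weak convergence, one wants the set of such decorated spaces to be Polish. This was proved for measures in \cite{ADH,Kh20}. General decorations were treated by Khezeli \cite{Kh23}, who brought functors into the subject, and then by Noda \cite{No}. Both start from a metric on the decorations that is preserved by isometric embeddings. Here we dispense with that metric and determine what Polishness requires.

\subsection{Introduction to Gromov--Hausdorff-type convergence}

The definitions in this subsection are those of \cite[Section~6]{No}. A \emph{bcm space} is a non-empty metric space whose closed bounded subsets are compact. A \emph{structure} $\tau$ assigns a metrizable space $\tau(X)$ to each bcm space $X$, and a topological embedding $\tau_f\colon\tau(X)\to\tau(Y)$ to each isometric embedding $f\colon X\to Y$, respecting identities and composition. If $X$ is a closed subset of $Y$, we view $\tau(X)$ as a subspace of $\tau(Y)$.

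Let $\MM(\tau)$ be the set of triples $\cX=(X,\rho,a)$ with $X$ a bcm space, $\rho\in X$ and $a\in\tau(X)$, up to isometries that preserve the root $\rho$ and the element $a$. We say that $\cX_n\to\cX_\infty$ \emph{with non-preserved roots} if there are isometric embeddings $f_n$ of the spaces $X_n$, $n\le\infty$, into one bcm space $M$ such that
\begin{equation}\label{eq:conv}
f_n(X_n)\to f_\infty(X_\infty)\ \text{(Fell)},\qquad
f_n(\rho_n)\to f_\infty(\rho_\infty),\qquad
\tau_{f_n}(a_n)\to\tau_{f_\infty}(a_\infty).
\end{equation}
The convergence is \emph{with preserved roots} if all the points $f_n(\rho_n)$ can be taken equal.

A structure is \emph{embedding-continuous} if $\tau_{f_n}\to\tau_f$ pointwise whenever isometric embeddings $f_n\colon X\to Y$ converge to $f$ locally uniformly. It is \emph{upper} and \emph{lower semicontinuous} if, respectively, the following hold whenever $X_n\to X_\infty$ in the Fell topology of a bcm space $Y$.
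\begin{itemize}
\item Any limit in $\tau(Y)$ of elements $a_n\in\tau(X_n)$ lies in $\tau(X_\infty)$.
\item Any element of $\tau(X_\infty)$ is a limit of elements of $\tau(X_n)$ along a subsequence.
\end{itemize}
A structure with all three properties is \emph{continuous}.

\subsection{Noda's framework}

A \emph{space-rooted metrization} of $\tau$ is a choice of metric on $\tau(X)$ for each rooted space $(X,\rho)$, inducing the given topology and preserved by root-preserving isometric embeddings. If an embedding-continuous structure has one, then convergence with preserved roots is induced by a metric on $\MM(\tau)$ \cite[Theorems~6.18 and~6.19]{No}. Noda's main theorem \cite[Theorem~6.48]{No} says that the two convergences coincide and define a Polish topology under two hypotheses.
\begin{enumerate}[label=(N\arabic*)]
\item $\tau$ is \emph{stably metrizable}. The spaces $\tau(X)\times X$ carry metrics preserved by isometric embeddings. When the distances between two embedded spaces grow by at most $\varepsilon$, the distances between their elements grow by at most $\Theta(\varepsilon)$, where $\Theta(0+)=\Theta(0)=0$.
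\item $\tau$ is \emph{Polish with preserved roots}. It is a countable intersection of open, pullback-stable subfunctors of a continuous structure with a complete separable space-rooted metrization.
\end{enumerate}
Defining the topology without a metrization is left open in \cite[Remark~6.21]{No}.

\subsection{The results of the present paper}

\textbf{The topology} (Theorem~\ref{thm:top}). For every embedding-continuous structure the two convergences coincide, and limits are unique. The convergent sequences are exactly those of a Fr\'echet--Urysohn topology, that is, one in which closures consist of limits of sequences. This topology is metrizable over each compact set of underlying spaces. Thus (N1) is superfluous, and Noda's problem is solved. Embedding-continuity cannot be dropped (Example~\ref{ex:discrete}).

\textbf{Polishness} (Theorems~\ref{thm:iff} and~\ref{thm:ext}). Let $\tau$ also be upper semicontinuous. Then $\MM(\tau)$ is Polish if and only if it has a coarser metrizable topology and $\tau$ has \emph{moduli of compactness}. The latter means an Arzel\`a--Ascoli criterion with countably many integer parameters. In Noda's framework the first condition is automatic, so the moduli are the exact replacement for (N2). We also show that $\MM(\tau)$ is Polish whenever $\tau$ extends to all complete separable metric spaces with Polish values and closed embeddings.

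\textbf{Structures with Polish values} (Theorem~\ref{thm:F}). If $\MM(\tau)$ is Polish, then so is each $\tau(X)$. The best possible result would be the converse, for all embedding-continuous, upper semicontinuous $\tau$. Call a set \emph{compactly $F_\sigma$} if its intersection with each compact set is $F_\sigma$. We prove that the converse is equivalent to the following principle.
\begin{enumerate}[label=(F)]
\item Every compactly $F_\sigma$ subset of $\NN^\NN$ is $F_\sigma$.
\end{enumerate}
This principle fails under the continuum hypothesis and holds in the Hechler model. So ZFC, if consistent, does not decide the converse, even for continuous, stably metrizable structures.

We do not claim that the topology of Theorem~\ref{thm:top} is always Hausdorff, and our proofs of Polishness give no explicit complete metric.

The main new step is Theorem~\ref{thm:indep}, which says that convergence of the elements $a_n$ does not depend on the ambient space. To prove it, we realize changes of the ambient metric through an isometric action of the Cantor group. Several auxiliary arguments adapt known ideas. Lemma~\ref{lem:univ} is a version of Gromov's embedding lemma \cite{Gr}. Proposition~\ref{prop:cover} and its use follow ideas of Michael \cite{Mi} and of Cascales, Orihuela and Tkachuk \cite{COT}. Proposition~\ref{prop:F} uses a tree argument like that of Todor\v{c}evi\'c \cite{To96}, and reflection of weight in the spirit of Hajnal and Juh\'asz \cite{HJ}. Principles like (F) go back to a question of Fremlin and were studied in \cite{KM,Be,To98}. We include a proof that (F) is consistent, and claim no novelty for it.

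\subsection{Organization of the paper and notational conventions}

Section~\ref{sec:indep} proves the independence of the ambient space, and Section~\ref{sec:gen} contains the general topology that we need. The main results are in Section~\ref{sec:main} and examples in Section~\ref{sec:ex}. The appendix proves the consistency of (F). We use the following conventions.
\begin{enumerate}[label=(\arabic*)]
\item $\NN=\{1,2,\dots\}$ and $\bN=\NN\cup\{\infty\}$. We order $\NN^\NN$ coordinatewise, so its compact subsets are bounded. We write $\le^*$ for eventual domination, and $\mathfrak b$ for the least size of a $\le^*$-unbounded set.
\item Closed subsets $A_n$ of a bcm space $M$ converge to $A$ in the Fell topology if each point of $A$ is a limit of points $x_n\in A_n$, and each cluster point of such a sequence lies in $A$. If $M$ is rooted, $\cC(M)$ is the compact metrizable space of closed sets containing the root.
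\item $\MM$ is the space of rooted bcm spaces with the local Gromov--Hausdorff topology. By \cite[Theorems~4.9, 4.11 and~4.16]{No}, it is Polish, and its convergence is given by the first two conditions in \eqref{eq:conv}, with or without preserved roots. Moreover, over a compact subset of $\MM$, the $\varepsilon$-covering numbers of the $r$-balls about the roots are bounded for each $r$ and $\varepsilon$.
\item An \emph{exhaustion} of a space is an increasing family $(C_\alpha)_{\alpha\in\NN^\NN}$ of compact sets such that every compact set lies in some $C_\alpha$. A separable metrizable space is Polish if and only if it has an exhaustion (Christensen \cite[Theorem~3.3]{Ch}).
\end{enumerate}

\section{Independence of the ambient space}\label{sec:indep}

In this section $\tau$ is embedding-continuous. Fix triples $\cX_n=(X_n,\rho_n,a_n)$, $n\in\bN$. Let $S$ be the disjoint union of the $X_n$, and put $S_n=\bigcup_{n\le m\le\infty}X_m$.

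\begin{dfn}[Coupling]
A \emph{coupling} is a pseudometric $d$ on $S$ that extends the metric of each $X_n$ and satisfies the following.
\begin{enumerate}[label=(C\arabic*)]
\item $d(\rho_n,\rho_\infty)\to0$, and $d(z,X_n)\to0$ for every $z\in X_\infty$.
\item For every $r\ge0$, $\delta_n(r):=\sup\{d(x,X_\infty)\mid x\in S_n,\ d(x,\rho_\infty)\le r\}\to0$.
\end{enumerate}
Couplings $d,d'$ are \emph{compatible} if for every $z\in X_\infty$ there are $w_n\in X_n$ with $d(w_n,z)\to0$ and $d'(w_n,z)\to0$.
\end{dfn}

Let $S_d$ be the metric quotient of $(S,d)$. A bounded sequence in $S$ either has a subsequence in one $X_n$ or, by (C2), is asymptotic to a bounded sequence in $X_\infty$. So $S_d$ is a bcm space, and $X_n\to X_\infty$ in it. We call $d$ \emph{good} if $a_n\to a_\infty$ in $\tau(S_d)$.

Conversely, embeddings satisfying the first two conditions in \eqref{eq:conv} induce a coupling $d$. Since $\tau(S_d)$ is then a subspace of $\tau(M)$, this coupling is good exactly when the third condition holds. Our aim is the following result.

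\begin{thm}\label{thm:indep}
If one of two compatible couplings is good, then so is the other.
\end{thm}

\begin{lem}\label{lem:compat}
If $d,d'$ are compatible, then for every $r\ge 0$,
\[
\theta_n(r):=\sup\{|d(x,z)-d'(x,z)|\mid x\in S_n,\ z\in X_\infty,\ d(z,\rho_\infty)\le r\}\to0 .
\]
Compatibility is an equivalence relation, and $d\vee d'$ is a coupling compatible with $d$ and $d'$.
\end{lem}

\begin{proof}
Fix $z\in X_\infty$, and take $w_m$ as in the definition. For $x\in X_m$, both $d(x,z)$ and $d'(x,z)$ are within $(d\vee d')(w_m,z)$ of $d_{X_m}(x,w_m)$. Hence $\sup_{x\in S_n}|d(x,z)-d'(x,z)|\to0$. This supremum is finite and $2$-Lipschitz in $z$, so the convergence is uniform on bounded sets.

In particular, the same sequences $x_n\in X_n$ tend to $z$ under $d$ and under $d'$. This gives transitivity, and (C1) for $d\vee d'$. If $x\in S_n$ and $d(x,\rho_\infty)\le r$, then a $d$-nearest point $z\in X_\infty$ has $d(z,\rho_\infty)\le2r$. So $(d\vee d')(x,z)\le\delta_n(r)+\theta_n(2r)$, which gives (C2).
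\end{proof}

\begin{dfn}[Deformation]
A \emph{deformation} of a coupling $d$ is a sequence $\varphi=(\varphi_n)$ of symmetric real functions on $S\times S$ such that, for all $n\in\NN$ and $x,y,z\in S$,
\[
d\le\varphi_{n+1}\le\varphi_n,\qquad
\varphi_n(x,z)\le d(x,y)+\varphi_n(y,z),\qquad
\lim_{k\to\infty}\varphi_k(x,x)=0 .
\]
Put $d^\varphi=\varphi_{n\wedge m}$ on $X_n\times X_m$ for $n\ne m$, and $d^\varphi=d$ on each $X_n\times X_n$.
\end{dfn}

\begin{lem}\label{lem:move}
The function $d^\varphi$ is a coupling compatible with $d$. It is good if and only if $d$ is good.
\end{lem}

\begin{proof}
Let $G$ be the compact group $(\mathbb Z/2\mathbb Z)^\NN$. For $c,c'\in G$, let $k(c,c')\in\bN$ be the first coordinate where they differ. Put $\varphi_\infty=d$, and define
\[
D\bigl((x,c),(y,c')\bigr)=\varphi_{k(c,c')}(x,y)\qquad\text{on }S\times G .
\]
We check the triangle inequality. Let $k'=k(c,c')$ and $k''=k(c',c'')$, and assume by symmetry that $k'\le k''$. Then $k:=k(c,c'')\ge k'$, so
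\[
\varphi_k(x,z)\le\varphi_{k'}(x,z)\le\varphi_{k'}(x,y)+d(y,z)\le\varphi_{k'}(x,y)+\varphi_{k''}(y,z).
\]
Let $Z$ be the metric quotient of $(S\times G,D)$. We have
\begin{equation}\label{eq:sandwich}
d(x,y)\le\varphi_n(x,y)\le d(x,y)+\varphi_n(x,x).
\end{equation}
The functions $x\mapsto\varphi_n(x,x)$ are $2$-Lipschitz for $d$, so they tend to $0$ uniformly on bounded sets. By \eqref{eq:sandwich} and the compactness of $G$, the space $Z$ is bcm. The group $G$ acts on $Z$ isometrically by translation, and convergent translations converge locally uniformly.

By embedding-continuity, the induced action of $G$ on $\tau(Z)$ is separately continuous. A separately continuous action of a compact metrizable group on a metrizable space is jointly continuous \cite[Theorem~9.14]{Ke}.

Let $e_n$ be the $n$th unit vector of $G$, and $e_\infty=0$. The maps $X_n\ni x\mapsto(x,e_n)$ induce $d^\varphi$, so $d^\varphi$ is a pseudometric. By \eqref{eq:sandwich} it is a coupling compatible with $d$. Let $b_n\in\tau(Z)$ be the image of $a_n$ under the embedding $x\mapsto(x,0)$. Then $d$ is good when $b_n\to b_\infty$, and $d^\varphi$ is good when $e_n\cdot b_n\to b_\infty$. These conditions are equivalent by joint continuity, because $e_n\to0$ and $e_n+e_n=0$.
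\end{proof}

Given $R_n\ge0$ non-decreasing to $\infty$ and $\varepsilon_n$ non-increasing to $0$, the formula
\begin{equation}\label{eq:std}
\varphi_n(x,y)=\varepsilon_n+\inf\{d(x,p)+d(p,y)\mid p\in S,\ d(p,\rho_\infty)\le R_n\}
\end{equation}
defines a deformation of $d$. If $h_n(r)$ is finite and tends to $0$ for each $r$, we can arrange that $h_n(R_n)\le\varepsilon_n$ for all $n$, by letting $R_n$ grow slowly.

The difficulty in the non-compact case is that a point of an early space $X_l$ can provide a shortcut between remote points of later spaces. The next notion excludes this. A coupling $d$ is \emph{taut} if there are $\varepsilon_m$ non-increasing to $\varepsilon_\infty=0$ with the following property. For every $l\in\NN$ and $p\in X_l$ there is $\bar p\in X_\infty$ such that
\begin{equation}\label{eq:taut}
d(\bar p,x)\le d(p,x)+\varepsilon_m\qquad(x\in X_m,\ l<m\le\infty).
\end{equation}

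\begin{lem}\label{lem:taut}
Every coupling $d$ has a deformation $\varphi$ such that $d^\varphi$ is taut.
\end{lem}

\begin{proof}
Use \eqref{eq:std} with $\delta_n(2R_n)\le\varepsilon_n$. Let $p\in X_l$. If $d(p,\rho_\infty)\le2R_l$, let $\bar p$ be a nearest point of $X_\infty$. Otherwise let $\bar p=\rho_\infty$. In both cases $d(\bar p,u)\le d(p,u)+\varepsilon_l$ whenever $d(u,\rho_\infty)\le R_l$. Hence, for $x\in X_m$ with $l<m\le\infty$,
\[
d^\varphi(\bar p,x)\le\varepsilon_m+\inf_{d(u,\rho_\infty)\le R_l}\bigl(d(\bar p,u)+d(u,x)\bigr)
\le\varepsilon_m+\varphi_l(p,x)=\varepsilon_m+d^\varphi(p,x).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:compare}
Let $d$ be taut, and let $d'\ge d$ be a compatible coupling. Then $d$ is good if and only if $d'$ is good.
\end{lem}

\begin{proof}
Take $\varepsilon_n$ from \eqref{eq:taut}. Let $\psi$ be the deformation \eqref{eq:std} of $d$ with parameters $(R_n,\eta_n)$, chosen so that
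\[
2\bigl(\varepsilon_n+\delta_n(R_n)+\theta_n(2R_n)\bigr)\le\eta_n .
\]
We claim that $\psi_n\ge d'$ on $S_n\times S_n$. Let $p\in X_l$ with $d(p,\rho_\infty)\le R_n$. If $l<n$, take $\bar p$ from \eqref{eq:taut}. If $l\ge n$, let $\bar p$ be a $d$-nearest point of $X_\infty$. In both cases $d(\bar p,\rho_\infty)\le2R_n$, and
\[
d(\bar p,x)\le d(p,x)+\varepsilon_n+\delta_n(R_n)\qquad(x\in S_n).
\]
So for $x,y\in S_n$,
\[
d'(x,y)\le d'(x,\bar p)+d'(\bar p,y)\le d(x,p)+d(p,y)+\eta_n ,
\]
which proves the claim. Since $d\le d'$, the functions $\psi'_n=\psi_n\vee d'$ form a deformation of $d'$. By the claim, $(d')^{\psi'}=d^\psi$. Now apply Lemma~\ref{lem:move} twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
By Lemmas~\ref{lem:compat}, \ref{lem:move} and~\ref{lem:taut}, we may assume that both couplings $d,d'$ are taut. Compare each of them with $d\vee d'$ using Lemma~\ref{lem:compare}.
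\end{proof}

As a consequence, convergence can be observed in any ambient space.

\begin{prop}[Lifting]\label{prop:lift}
Suppose that $\cX_n\to\cX_\infty$ with non-preserved roots. Let $g_n\colon X_n\to M$, $n\in\NN$, be isometric embeddings into a bcm space, with $(g_n(\rho_n))$ bounded. Then there is an isometric embedding $g_\infty\colon X_\infty\to M$ such that the maps $g_n$ satisfy \eqref{eq:conv} along a subsequence.
\end{prop}

\begin{proof}
Let $d$ be a good coupling. For $z\in X_\infty$, let $w_n(z)$ be a $d$-nearest point of $X_n$. The maps $g_n\circ w_n$ are pointwise bounded, and $d_M(g_nw_n(z),g_nw_n(z'))\to d(z,z')$. By a diagonal argument on a countable dense set, a subsequence converges pointwise to an isometric embedding $g_\infty$. We keep only this subsequence.

If $x_n\in X_n$ and $d(x_n,z)\to0$, then $g_n(x_n)\to g_\infty(z)$, and the same holds along subsequences. In particular the roots converge. If $g_n(x_n)$ converges along a subsequence, then these $x_n$ are $d$-bounded and cluster at a point of $X_\infty$ by (C2). So the limit lies in $g_\infty(X_\infty)$, and $g_n(X_n)\to g_\infty(X_\infty)$. Thus the maps $g_n$ induce a coupling compatible with $d$. It is good by Theorem~\ref{thm:indep}.
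\end{proof}

\section{Preliminaries on general topology}\label{sec:gen}

\subsection{Universal spaces}

\begin{lem}\label{lem:univ}
There are a rooted complete separable metric space $\mathbb U$ and an increasing family $(M_\alpha)_{\alpha\in\NN^\NN}$ of bcm subsets containing the root with the following property. For every compact $K\subseteq\MM$ there is $\alpha$ such that each member of $K$ has a root-preserving isometric embedding into $M_\alpha$.
\end{lem}

\begin{proof}
Let $M_\alpha$ consist of the bounded functions $\phi\colon\NN^\NN\to\RR$ such that
\begin{itemize}
\item $\phi(j)=\phi(j\wedge\alpha)$ for all $j$;
\item $|\phi(j)-\phi(j')|\le1/n$ whenever $n>\|\phi\|_\infty$ and $j,j'$ agree in the first $n$ coordinates.
\end{itemize}
Use the supremum metric and the root $0$. The sets $M_\alpha$ are closed and increase with $\alpha$. They are bcm by the Arzel\`a--Ascoli theorem on $\{j\le\alpha\}$. Each $\phi\in M_\alpha$ is a uniform limit of functions of $(j_1\wedge\alpha_1,\dots,j_n\wedge\alpha_n)$, and such functions fill only countably many finite-dimensional spaces. So the closure $\mathbb U$ of $\bigcup_\alpha M_\alpha$ is separable.

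For $(X,\rho)\in K$, let $L$ be the set of $1$-Lipschitz functions on $X$ vanishing at $\rho$. By rounding values on a finite net, partition $L$ into at most $\alpha_n$ classes, within each of which functions differ by at most $1/n$ on the $n$-ball about $\rho$. The number $\alpha_n$ can be chosen to depend only on $K$ and $n$.

For $j\le\alpha$, start with $L$, and at step $n$ intersect with class $j_n$ of the $n$th partition. If the result would be empty, use instead the first class giving a non-empty result. These nested sets shrink locally uniformly to a function $u_j\in L$. Every member of $L$ arises in this way. If $j,j'$ agree in the first $n$ coordinates, then $|u_j-u_{j'}|\le1/n$ on the $n$-ball. Map $x\in X$ to the function $j\mapsto u_{j\wedge\alpha}(x)$. This map preserves roots. It is isometric because $\sup_{u\in L}|u(x)-u(y)|=d_X(x,y)$, and it takes values in $M_\alpha$.
\end{proof}

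\subsection{Spaces over a Polish base}\label{sec:base}

In this subsection $B$ is a Polish space with metric $d_B$, the space $E$ is Fr\'echet--Urysohn, and $\pi\colon E\to B$ is continuous. We assume that $E_K:=\pi^{-1}(K)$ is metrizable for every compact $K\subseteq B$. Then points and compact subsets of $E$ are closed. We often use the following observation.
\begin{enumerate}[label=($\ast$)]
\item Suppose that countably many sequences converge in $E$, with all their limits in one $E_{K_0}$. After finitely many terms are deleted from each sequence, they all lie, with their limits, in one $E_K$.
\end{enumerate}
Indeed, it suffices to keep the projection of the $j$th sequence within $1/j$ of the compact set $K_0$.

\begin{lem}\label{lem:reg}
Let $A_1\supseteq A_2\supseteq\cdots$ be sets such that each neighbourhood of $x$ contains some $A_j$. Then each neighbourhood of $x$ contains some $\cl A_j$. In particular, $E$ is regular if it is first countable.
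\end{lem}

\begin{proof}
Suppose that $U\ni x$ is open and $y_j\in\cl A_j\setminus U$ for all $j$. Then $\pi(y_j)\to\pi(x)$. Take sequences in $A_j$ converging to $y_j$. By ($\ast$), we may assume that they lie with $x$ and all $y_j$ in one $E_K$. Fix a metric on $E_K$, and choose $y_j'\in A_j\cap E_K$ within $1/j$ of $y_j$. Then $y'_j\to x$, so $y_j\to x$, a contradiction.
\end{proof}

\begin{prop}\label{prop:cover}
Let $P$ be separable and metrizable, and let $q\colon P\to E$ be continuous. Suppose that each compact subset of $E$ lies in the image of a compact set, and that $E$ has an exhaustion. Then $E$ is Polish.
\end{prop}

\begin{proof}
Fix a countable base of $P$, and let $\mathcal N$ consist of the images of finite unions of basic sets. Let $U\ni x$ be open, and list the members of $\mathcal N$ contained in $U$ as $N_1,N_2,\dots$. A compact set $C\subseteq U$ is the image of a compact subset of $q^{-1}(U)$, so it lies in some $N_i$.

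We claim that $x$ is interior to $N_1\cup\dots\cup N_k$ for some $k$. Otherwise, for each $k$, some sequence outside this union converges to $x$. By ($\ast$) and metrizability of $E_K$, we can pick $y_k$ from the $k$th sequence so that $y_k\to x$. A tail of $(y_k)$, together with $x$, is then a compact subset of $U$ lying in no $N_i$. This is a contradiction.

So the interiors of the members of $\mathcal N$ form a countable base. By Lemma~\ref{lem:reg} and Urysohn's theorem, $E$ is separable and metrizable. Christensen's theorem completes the proof.
\end{proof}

\begin{lem}\label{lem:F}
Assume \textup{(F)}. Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every compactly $F_\sigma$ subset of a Polish space is $F_\sigma$.
\item $\mathfrak b>\aleph_1$. In particular, the continuum hypothesis fails.
\item If $K_\xi$, $\xi<\omega_1$, are compact subsets of a Polish space, then one compact set contains $K_\xi$ for uncountably many $\xi$.
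\end{enumerate}
\end{lem}

\begin{proof}
(i) Embed the space $Y$ in the Hilbert cube, and let $h$ map the Cantor set continuously onto the cube. Then $h^{-1}(Y)$ is a zero-dimensional Polish space, so it is homeomorphic to a closed subset of $\NN^\NN$. The restriction $h\colon h^{-1}(Y)\to Y$ is a closed map. If $F\subseteq Y$ is compactly $F_\sigma$, then so is $h^{-1}(F)$. Hence $h^{-1}(F)$ and its image $F$ are $F_\sigma$.

(ii) If $\mathfrak b=\aleph_1$, there is an unbounded $\le^*$-increasing sequence of length $\omega_1$. Its range is uncountable and meets each compact set in a countable set. So the range is compactly $F_\sigma$, but it is not $\sigma$-compact and contains no Cantor set. An uncountable $F_\sigma$ set contains a Cantor set, so (F) fails.

(iii) Take an exhaustion $(C_\alpha)$ and $\alpha_\xi$ with $K_\xi\subseteq C_{\alpha_\xi}$. By (ii), there is $\beta$ with $\alpha_\xi\le^*\beta$ for all $\xi$. Uncountably many $\alpha_\xi$ then lie below the same finite modification of $\beta$.
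\end{proof}

\begin{prop}\label{prop:F}
Assume \textup{(F)}. If $E_K$ is Polish for every compact $K\subseteq B$, then $E$ is Polish.
\end{prop}

\begin{proof}
\emph{Step 1: $E$ is separable.} Otherwise there are points $x_\xi\notin\cl\{x_\eta\mid\eta<\xi\}$, $\xi<\omega_1$. By Lemma~\ref{lem:F}(iii), uncountably many of them lie in one $E_K$. This is impossible in a second countable space. Fix a countable dense set $D\subseteq E$.

\emph{Step 2: $E$ is first countable.} Fix $x\in E$, and call a set \emph{negligible} if its closure omits $x$. Let
\[
D_k=\{y\in D\mid d_B(\pi(y),\pi(x))<1/k\},\qquad \Sigma=\prod_k D_k ,
\]
with discrete factors. Let $N$ be the set of $s\in\Sigma$ with negligible range. A compact subset of $\Sigma$ lies in a product of finite sets. So all terms of its members lie with $x$ in one $E_K$. If $(O_j)$ is a base at $x$ in $E_K$, then on that compact set $N$ coincides with $\bigcup_j\{s\mid s_k\notin O_j\text{ for all }k\}$. Thus $N$ is compactly $F_\sigma$. By Lemma~\ref{lem:F}(i), $N=\bigcup_mN_m$ with $N_m$ closed in $\Sigma$.

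Fix $m$. Let $T^0$ be the set of finite initial segments of members of $N_m$. Define
\[
T^{\xi+1}=\bigl\{t\in T^\xi\bigm|\{y\mid t^\frown y\in T^\xi\}\text{ is not negligible}\bigr\},
\]
and take intersections at limit ordinals. These sets stabilize at some $T^\infty$. Suppose that $T^\infty\ne\emptyset$. For each $t\in T^\infty$, choose a sequence of points $y$ with $t^\frown y\in T^\infty$ converging to $x$. By ($\ast$), all these sequences may be taken in one metrizable $E_K$. So we can extend an element of $T^\infty$ step by step, inside $T^\infty$, to a sequence $s$ converging to $x$. Since $N_m$ is closed, $s\in N_m\subseteq N$, which is absurd.

Hence each $t\in T^0$ has a rank $\xi$, defined by $t\in T^\xi\setminus T^{\xi+1}$. The set $Z_{m,t}=\{y\mid t^\frown y\in T^\xi\}$ is negligible. If $t^\frown y\in T^0$ and $y\notin Z_{m,t}$, then $t^\frown y$ has smaller rank than $t$. Put $Z_{m,t}=\emptyset$ for $t\notin T^0$.

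For $k\in\NN$ and $t\in D_1\times\dots\times D_{k-1}$, define the open neighbourhood
\[
W_t=\{y\in E\mid d_B(\pi(y),\pi(x))<1/k\}\setminus\bigcup_{m\le k}\cl Z_{m,t}
\]
of $x$. Every open $U\ni x$ contains some $W_t\cap D$. If not, recursively choose $s_k\in(W_{(s_1,\dots,s_{k-1})}\cap D)\setminus U$. Then $s\in N_m$ for some $m$, and the corresponding ranks of $(s_1,\dots,s_k)$ decrease strictly for $k\ge m$. This is impossible.

Enumerate the sets $W_t$, and let $W^j$ be the intersection of the first $j$. Lemma~\ref{lem:reg} applies to $A_j=W^j\cap D$. Since $W^j\subseteq\cl A_j$, the sets $W^j$ form a base at $x$.

\emph{Step 3: $E$ is second countable.} Let $(V_n(x))_n$ be an open base at each $x$, and let $\mathcal O$ be a countable base of $B$. Suppose that $E$ has no countable base. Recursively choose points $x_\xi$ and open sets $U_\xi\ni x_\xi$, $\xi<\omega_1$, such that no set
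\[
V=V_n(x_\eta)\cap\pi^{-1}(O)\qquad(\eta<\xi,\ n\in\NN,\ O\in\mathcal O)
\]
satisfies $x_\xi\in V\subseteq U_\xi$.

List the sets $V_n(x_\eta)$, $\eta<\xi$, that contain $x_\xi$. The $j$th of them has a point outside $U_\xi$ whose projection is within $1/j$ of $\pi(x_\xi)$. So there is a compact $K_\xi\ni\pi(x_\xi)$ such that
\begin{equation}\label{eq:witness}
V_n(x_\eta)\cap E_{K_\xi}\not\subseteq U_\xi\quad\text{whenever }\eta<\xi\text{ and }x_\xi\in V_n(x_\eta).
\end{equation}
By Lemma~\ref{lem:F}(iii), one compact $K$ contains $K_\xi$ for all $\xi$ in an uncountable set $I$. For $\xi\in I$, choose $n(\xi)$ and members $Q_\xi,Q'_\xi$ of a fixed countable base of $E_K$ with
\[
x_\xi\in Q'_\xi\subseteq V_{n(\xi)}(x_\xi)\cap E_K\subseteq Q_\xi\subseteq U_\xi .
\]
Two indices $\eta<\xi$ have the same pair $(Q,Q')$. Then $x_\xi\in V_{n(\eta)}(x_\eta)\cap E_K\subseteq U_\xi$, contrary to \eqref{eq:witness}.

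\emph{Step 4: $E$ is Polish.} By Lemma~\ref{lem:reg} and Urysohn's theorem, $E$ embeds in the Hilbert cube $H$. The graph $\Gamma\subseteq H\times B$ of $\pi$ is homeomorphic to $E$. If $L\subseteq H\times B$ is compact with projection $K\subseteq B$, then $\Gamma\cap L$ is homeomorphic to a closed subset of $E_K$. So $\Gamma\cap L$ is Polish, and hence $G_\delta$ in $L$. By Lemma~\ref{lem:F}(i), the complement of $\Gamma$ is $F_\sigma$. Therefore $\Gamma$ is Polish.
\end{proof}

\section{Main results}\label{sec:main}

Let $\pi\colon\MM(\tau)\to\MM$ be the map $(X,\rho,a)\mapsto(X,\rho)$. For a rooted bcm space $(M,\rho)$, define
\[
P_M=\{(A,b)\in\cC(M)\times\tau(M)\mid b\in\tau(A)\},\qquad q_M(A,b)=(A,\rho,b)\in\MM(\tau).
\]
The space $P_M$ is metrizable, and it contains $\{M\}\times\tau(M)$ as a closed subset. If $\tau$ is upper semicontinuous, then $P_M$ is closed in $\cC(M)\times\tau(M)$. The set $K_M=\{(A,\rho)\mid A\in\cC(M)\}$ is compact in $\MM$, and $q_M(P_M)=\pi^{-1}(K_M)$. By Lemma~\ref{lem:univ}, each compact subset of $\MM$ lies in some $K_{M_\alpha}$.

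\subsection{Coincidence of the two topologies}

\begin{thm}[Convergence]\label{thm:top}
Let $\tau$ be an embedding-continuous structure.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Convergence with preserved roots and with non-preserved roots coincide, and limits are unique.
\item There is a unique Fr\'echet--Urysohn topology on $\MM(\tau)$ with exactly these convergent sequences. The map $\pi$ is continuous for it.
\item Each $q_M$ is a perfect map onto $\pi^{-1}(K_M)$. For every compact $K\subseteq\MM$, the space $\pi^{-1}(K)$ is metrizable. These spaces are all Polish if and only if all the spaces $P_M$ are Polish.
\end{enumerate}
\end{thm}

\begin{proof}
Until (i) is proved, convergence means convergence with non-preserved roots.

(i) Suppose that $\cX_n\to\cX$, and that $\cX_n\to\cX'$ through embeddings $f_n$ and $f'$. Apply Proposition~\ref{prop:lift} to the first convergence and the maps $f_n$. We get an embedding $g$ with $g(X)=f'(X')$, $g(\rho)=f'(\rho')$ and $\tau_g(a)=\tau_{f'}(a')$. So $(f')^{-1}\circ g$ identifies $\cX$ with $\cX'$.

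The rest of (i) follows from a stronger claim.
\begin{quote}
If every subsequence of $(\cX_n)$ has a further subsequence converging to $\cX=(X,\rho,a)$, then $\cX_n\to\cX$ with preserved roots.
\end{quote}
The underlying spaces converge in $\MM$, so we may assume that $X_n\to X$ in $\cC(M)$ for some rooted bcm space $M$. Let $H$ be the compact group of root-preserving isometries of $X$, and fix a metric $\varrho$ on $\tau(M)$. Choose $h_n\in H$ minimizing $\varrho(a_n,\tau_h(a))$. By Proposition~\ref{prop:lift}, every subsequence has a further subsequence along which $a_n\to\tau_h(a)$ for some $h\in H$. Hence $\varrho(a_n,\tau_{h_n}(a))\to0$.

Put $X_\infty=X$, and glue the spaces $X_n\cup X$ along $X$ after twisting by $h_n$. That is, for $x\in X_n$, $y\in X_m$ and $z\in X_\infty$, with $n\ne m$ finite, set
\[
d(x,z)=d_M(x,h_n(z)),\qquad d(x,y)=\inf_{z'\in X_\infty}\bigl(d(x,z')+d(z',y)\bigr).
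\]
Each $h_n$ preserves the balls about $\rho$. So $d$ is a coupling, and $d(\rho_n,\rho_\infty)=0$.

Take any subsequence along which $h_n$ converges to some $h$. Along it, $a_n\to\tau_h(a)$ in $\tau(M)$. Thus the inclusions of the $X_n$ and the map $h$ induce a good coupling, which is compatible with $d$. By Theorem~\ref{thm:indep}, $a_n\to a$ in $\tau(S_d)$ along this subsequence. Since $H$ is compact, $a_n\to a$ in $\tau(S_d)$ along the whole sequence. This proves the claim.

(ii) Clearly $q_M$ takes convergent sequences to convergent sequences. Proposition~\ref{prop:lift} gives a converse:
\begin{equation}\label{eq:proper}
\text{if }q_M(p_n)\to\cX,\text{ then a subsequence of }(p_n)\text{ converges to a point of }q_M^{-1}(\cX).
\end{equation}
Define the closure of a set to be the set of limits of its sequences. Among the closure axioms, only idempotence needs proof. Let $\cX_{n,m}\to\cX_n$ as $m\to\infty$, and let $\cX_n\to\cX$. After deleting finitely many $m$ for each $n$, the underlying spaces form a precompact subset of $\MM$. So $\cX_{n,m}=q_M(p_{n,m})$ for one space $M$. Apply \eqref{eq:proper}, first in $m$ and then in $n$. After passing to subsequences, $p_{n,m}\to p_n\to p$ in $P_M$, with $q_M(p)=\cX$. Since $P_M$ is metrizable, $p_{n,m(n)}\to p$ for suitable $m(n)$. Thus $\cX_{n,m(n)}\to\cX$, and we have a topology.

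Convergence in the sense of (i) clearly implies convergence in this topology. Conversely, let $\cX_n\to\cX$ in the topology, and take any subsequence. Either infinitely many of its terms equal $\cX$, or $\cX$ is a limit in the sense of (i) of a sequence of its terms other than $\cX$. By uniqueness of limits, such a sequence repeats no term infinitely often. In both cases a further subsequence converges to $\cX$ in the sense of (i), and the claim applies. A Fr\'echet--Urysohn topology is determined by its convergent sequences. The map $\pi$ is sequentially continuous, hence continuous.

(iii) By \eqref{eq:proper}, the continuous map $q_M$ is closed and has compact fibres, that is, it is perfect. A perfect image of a metrizable space is metrizable. For a perfect surjection between metrizable spaces, one space is Polish if and only if the other is. See \cite[Theorem~4.4.15 and Sections~3.8, 3.9]{En}. Finally, each $\pi^{-1}(K)$ is closed in some $\pi^{-1}(K_M)$.
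\end{proof}

From now on $\MM(\tau)$ carries this topology, so Section~\ref{sec:base} applies to $\pi$. If $\tau$ has a space-rooted metrization, the topology is that of Noda's metric, since both have the same convergent sequences.

\begin{cor}
The conclusion of \cite[Theorem~6.48]{No} holds without hypothesis \textup{(N1)}.
\end{cor}

\begin{proof}
Under (N2), $\tau$ is embedding-continuous and the topology with preserved roots is Polish \cite[Lemma~6.44 and Theorem~6.47]{No}. Apply Theorem~\ref{thm:top}.
\end{proof}

\begin{cor}[Precompactness]
Let $\tau$ be embedding-continuous and upper semicontinuous. A family $\{(X_i,\rho_i,a_i)\}$ is precompact in $\MM(\tau)$ if and only if there are root-preserving isometric embeddings $f_i$ into one rooted bcm space $M$ such that $\{\tau_{f_i}(a_i)\}$ is precompact in $\tau(M)$.
\end{cor}

\begin{proof}
A compact subset of $\MM(\tau)$ lies in some $q_M(P_M)$, and its preimage under the perfect map $q_M$ is compact. Conversely, $P_M\cap(\cC(M)\times L)$ is compact for each compact $L\subseteq\tau(M)$, and so is its image.
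\end{proof}

\subsection{Polishness}

\begin{dfn}[Moduli of compactness]
\emph{Moduli of compactness} for $\tau$ are precompact sets $\sigma_\alpha(X,\rho)\subseteq\tau(X)$, given for all $\alpha\in\NN^\NN$ and all rooted bcm spaces, with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item $\tau_f(\sigma_\alpha(X,\rho))\subseteq\sigma_\beta(Y,f(\rho))$ whenever $\alpha\le\beta$ and $f\colon X\to Y$ is an isometric embedding.
\item For each $(X,\rho)$, every compact subset of $\tau(X)$ lies in some $\sigma_\alpha(X,\rho)$.
\end{enumerate}
\end{dfn}

\begin{thm}[Polishness]\label{thm:iff}
Let $\tau$ be embedding-continuous and upper semicontinuous. Then $\MM(\tau)$ is Polish if and only if it has a coarser metrizable topology and $\tau$ has moduli of compactness. In particular, if $\tau$ has a space-rooted metrization, then $\MM(\tau)$ is Polish if and only if $\tau$ has moduli of compactness.
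\end{thm}

\begin{proof}
Write $E=\MM(\tau)$. Suppose that $E$ is Polish, with exhaustion $(C_\alpha)$. Let $\sigma_\alpha(X,\rho)$ be the projection to $\tau(X)$ of the compact set $q_X^{-1}(C_\alpha)$. Condition (M1) holds because $q_Y(f(A),\tau_f(b))=q_X(A,b)$. Condition (M2) holds because $q_X(\{X\}\times L)$ is compact for each compact $L\subseteq\tau(X)$.

Conversely, given moduli, put
\[
C_\alpha=q_{M_\alpha}\bigl(\{(A,b)\in P_{M_\alpha}\mid b\in\cl\sigma_\alpha(M_\alpha,0)\}\bigr).
\]
These sets are compact by upper semicontinuity, and they increase by (M1). A compact set $C\subseteq E$ is the image of a compact subset of some $P_{M_\alpha}$. By (M2), the projection of that subset lies in some $\sigma_\beta(M_\alpha,0)$. So $C\subseteq C_{\alpha\vee\beta}$, and $(C_\alpha)$ is an exhaustion.

Let $E'$ be $E$ with a metric inducing a coarser topology. The two topologies agree on each $C_\alpha$. Any uncountable family in $\NN^\NN$ has an infinite bounded subfamily, so any uncountable subset of $E'$ has infinitely many points in one $C_\alpha$. Hence $E'$ has no uncountable $\varepsilon$-separated subset, and it is separable. Let
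\[
P=\{(\alpha,x)\in\NN^\NN\times E'\mid x\in C_\alpha\},\qquad q(\alpha,x)=x\in E .
\]
The map $q$ takes a convergent sequence of $P$, with its limit, into one $C_\beta$. So $q$ is continuous. Also $C_\alpha$ is the image of the compact set $\{\alpha\}\times C_\alpha$. By Proposition~\ref{prop:cover}, $E$ is Polish.
\end{proof}

The next criterion involves neither metrics nor moduli.

\begin{thm}\label{thm:ext}
Let $\tau$ be embedding-continuous and upper semicontinuous. Suppose that $\tau$ extends to a functor on all complete separable metric spaces, with Polish values, that takes isometric embeddings to topological embeddings with closed image. Then $\MM(\tau)$ is Polish.
\end{thm}

\begin{proof}
Take $\mathbb U$ from Lemma~\ref{lem:univ}. Let $(u_k)$ be dense in $\mathbb U$, and let $(T_\alpha)$ be an exhaustion of $\tau(\mathbb U)$. Each $\tau(M_\alpha)$ is a closed subspace of $\tau(\mathbb U)$. So, as in the preceding proof, the sets $q_{M_\alpha}(\{(A,b)\in P_{M_\alpha}\mid b\in T_\alpha\})$ form an exhaustion of $\MM(\tau)$.

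The map $A\mapsto(d(u_k,A))_k\in\RR^\NN$ is continuous and injective on each compact space $\cC(M_\alpha)$, so it is an embedding there. Use it to view
\[
P=\{(\alpha,A,b)\mid\alpha\in\NN^\NN,\ (A,b)\in P_{M_\alpha}\}
\]
as a subspace of $\NN^\NN\times\RR^\NN\times\tau(\mathbb U)$. Along a convergent sequence in $P$, the parameters $\alpha$ are bounded by some $\beta$, and the pairs $(A,b)$ converge in $P_{M_\beta}$. So $q(\alpha,A,b)=q_{M_\alpha}(A,b)$ is continuous. By Theorem~\ref{thm:top}(iii), each compact subset of $\MM(\tau)$ is the image of a compact set. Apply Proposition~\ref{prop:cover}.
\end{proof}

\subsection{Structures with Polish values}

By Theorem~\ref{thm:top}(iii), Polishness of $\MM(\tau)$ forces every $P_M$, and hence every $\tau(M)$, to be Polish. We now determine when this is sufficient.

\begin{thm}\label{thm:F}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
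\item For every embedding-continuous structure $\tau$, the space $\MM(\tau)$ is Polish if and only if every $P_M$ is Polish.
\item $\MM(\tau)$ is Polish for every embedding-continuous, upper semicontinuous structure with Polish values.
\item $\MM(\tau)$ is Polish for every continuous, stably metrizable structure with Polish values.
\item Principle \textup{(F)} holds.
\end{enumerate}
If \textup{ZFC} is consistent, these statements are independent of \textup{ZFC}.
\end{thm}

\begin{proof}
Theorem~\ref{thm:top} and Proposition~\ref{prop:F} give (iv)$\Rightarrow$(i). For $\tau$ as in (ii), $P_M$ is closed in a Polish space, so (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial. Independence follows from Lemma~\ref{lem:F}(ii) and Proposition~\ref{prop:con}. It remains to prove (iii)$\Rightarrow$(iv).

For $z\in\NN^\NN$, let $Y_z=\{o\}\cup\{(n,i)\mid n\in\NN,\ 1\le i\le z_n\}$. Put $|o|=0$ and $|(n,i)|=2^{-n}$, and let distinct points $x,y$ have distance $|x|\vee|y|$. This is an infinite compact metric space. It determines $z$ up to isometry, since exactly $z_n$ points are at distance $2^{-n}$ from their nearest neighbour. If $z^k\to z$ and $\beta$ bounds this sequence, then $Y_{z^k}\to Y_z$ in the Hausdorff metric of $Y_\beta$.

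Let $F\subseteq\NN^\NN$ be compactly $F_\sigma$. Let $\tau^F(X)$ be the set of non-empty compact subsets of $X$ that are not isometric to any $Y_z$ with $z\in F$. Give it the Hausdorff metric, and let embeddings act by taking images. This structure is embedding-continuous and upper semicontinuous. It is lower semicontinuous because it contains all non-empty finite sets. It is stably metrizable with $\Theta(\varepsilon)=\varepsilon$, by the definition of the Hausdorff metric.

We check that $\tau^F(X)$ is Polish. Let $L$ be a closed ball in $X$. The space $Y_z$ has $z_n$ points at mutual distance $2^{-n}$. So all $z$ for which $Y_z$ embeds in $L$ lie in one compact set $C\subseteq\NN^\NN$. By continuity of the Gromov--Hausdorff distance, the set
\[
J=\{(A,z)\in\tau^\emptyset(L)\times C\mid A\text{ is isometric to }Y_z\}
\]
is compact. The set $\tau^\emptyset(L)\setminus\tau^F(L)$ is the projection of $\{(A,z)\in J\mid z\in F\cap C\}$, so it is $\sigma$-compact. Hence $\tau^F(X)$ is $G_\delta$ in the Polish space $\tau^\emptyset(X)$.

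By (iii), $\MM(\tau^F)$ is Polish. It is a subspace of the metrizable space $\MM(\tau^\emptyset)$, so it is $G_\delta$ there. Its preimage under the continuous map $z\mapsto(Y_z,o,Y_z)$ is $\NN^\NN\setminus F$. Therefore $F$ is $F_\sigma$.
\end{proof}

\section{Examples of structures}\label{sec:ex}

\begin{exm}[Discrete points]\label{ex:discrete}
Let $\tau(X)$ be the set $X$ with the discrete topology, and let $\tau_f=f$. This structure is not embedding-continuous. The triples $(\{-1/n,1\},-1/n,1)$ converge to $(\{0,1\},0,1)$ with non-preserved roots. Convergence with preserved roots would force the distance from the root to the marked point to be eventually constant. So the two convergences differ.
\end{exm}

\begin{exm}[Paths and laws]
The spaces $C([0,1],X)$ and $D([0,\infty),X)$ are Polish for every complete separable $X$, and isometric embeddings induce closed embeddings of them. This property is inherited by countable products and by spaces of probability measures. Embedding-continuity and upper semicontinuity are checked in \cite[Sections~7 and~8]{No}. Theorem~\ref{thm:ext} thus recovers Polishness for these structures with no auxiliary metrics or $G_\delta$ descriptions. For $C([0,1],X)$, one can take as $\sigma_\alpha(X,\rho)$ the paths that start within $\alpha_1$ of $\rho$ and, for each $n$, oscillate by at most $1/n$ on intervals of length $1/\alpha_{n+1}$.
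\end{exm}

\begin{exm}[Lipschitz-free spaces]
Let $\tau(X)$ be the completion of the finitely supported signed measures of mass zero under the norm $\sup\{\mu(u)\mid u\text{ is $1$-Lipschitz}\}$. For complete separable $X$ this is a separable Banach space, and isometric embeddings induce linear isometric embeddings. Embedding-continuity follows from the density of finitely supported measures.

For upper semicontinuity, let $X_n\to X_\infty$ in a bcm space $Y$, and let $\mu_n\in\tau(X_n)$ converge to $\mu$. Let $u\ge0$ be $1$-Lipschitz and vanish on $X_\infty$, and fix $o\in Y$. Each function $u_k=((u-1/k)\wedge(k-d(o,\cdot)))^+$ vanishes on $X_n$ for large $n$. So $\mu(u)=\lim_k\mu(u_k)=0$. By the Hahn--Banach theorem, $\mu\in\tau(X_\infty)$.

Thus the two convergences agree and $\MM(\tau)$ is Polish. The norm is not stable in the sense of (N1): in $\{0,1\}\times\{0,\varepsilon\}$ with the maximum metric and $\varepsilon<1$, the two copies of $k(\delta_0-\delta_1)$ are at distance $2k\varepsilon$, which is unbounded in $k$.
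\end{exm}

\appendix
\section{Consistency of (F)}

Kunen and Miller \cite{KM} proved the consistency of the analogue of (F) for $\boldsymbol\Sigma^1_2$ sets. We show that in the Hechler model a compactly $F_\sigma$ set is $\boldsymbol\Sigma^1_2$, and then deduce (F).

Let $\PP_\gamma$ be the finite support iteration of Hechler forcing of length $\gamma$. It has the countable chain condition and adds reals $(g_\xi)_{\xi<\gamma}$, each dominating the reals of the preceding stage. Over an intermediate model, the rest of the iteration is again such an iteration. We use three standard properties of finite support iterations of Suslin ccc forcings; see \cite{JS} and \cite[Section~3.6]{BJ}. Below, a \emph{model} is a countable transitive model of a fixed, sufficiently large finite fragment of ZFC.
\begin{enumerate}[label=(H\arabic*)]
\item For $A\subseteq\gamma$ of order type $\gamma'$, the iteration along $A$ is a complete suborder of $\PP_\gamma$. It is isomorphic to $\PP_{\gamma'}$, and its conditions have support in $A$.
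\item Each name for a real is forced to equal $\phi(g|A)$, for some countable $A$ and some Borel function $\phi$ in the ground model.
\item If $N\in V$ is a model containing $\gamma$, then a $\PP_\gamma$-generic sequence over $V$ is generic over $N$ for the iteration $\PP_\gamma$ defined in $N$.
\end{enumerate}

\begin{prop}\label{prop:con}
If $V$ satisfies the continuum hypothesis and $g$ is $\PP_{\omega_2}$-generic over $V$, then \textup{(F)} holds in $V[g]$.
\end{prop}

\begin{proof}
Fix a name that is forced to denote a compactly $F_\sigma$ set, and let $F$ be its value. For a real $c$ coding a sequence of trees, let $B(c)$ be the union of their sets of branches. The set $\{x\mid x\le^*g_\xi\}$ is $\sigma$-compact. So by (H2) we can choose in $V$ countable sets $A_\xi$ and Borel functions $\phi_\xi$, $\xi<\omega_2$, such that
\[
F\cap\{x\mid x\le^*g_\xi\}=B(\phi_\xi(g|A_\xi)).
\]
Apply the continuum hypothesis and the $\Delta$-system lemma in $V$. We get a set $I$ of size $\aleph_2$ such that $A_\xi=A\cup A'_\xi$ for $\xi\in I$, where the sets $A'_\xi$ are pairwise disjoint, lie above $A$, and have a common order type $\gamma$. We may also assume that the functions $\phi_\xi$ coincide after re-indexing coordinates increasingly. Substituting $g|A$ gives one Borel function $\psi$ on $(\NN^\NN)^\gamma$ with
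\begin{equation}\label{eq:code}
F\cap\{x\mid x\le^*g_\xi\}=B(\psi(g|A'_\xi))\qquad(\xi\in I).
\end{equation}
Let the real $r$ code $\gamma$ and $\psi$. For each $\beta<\omega_2$, the set $I_\beta=\{\xi\in I\mid\xi\ge\beta,\ A'_\xi\cap\beta=\emptyset\}$ is infinite.

We claim that $x\in F$ if and only if there is a model $N$ containing $x$ and $r$ in which $\PP_\gamma$ forces $x\in B(\psi(\dot g))$.

Given such an $N$, choose $\beta$ so that $V[g|\beta]$ contains a real coding $N$, and take $\xi\in I_\beta$. By (H1) and (H3), applied in $V[g|\beta]$, the sequence $g|A'_\xi$ is generic over $N$. Borel statements are absolute, so $x\in F$ by \eqref{eq:code}.

Conversely, let $x\in F$, and choose $\beta$ with $x,r\in V[g|\beta]$. Suppose that, in $V[g|\beta]$, some $p\in\PP_\gamma$ forces $x\notin B(\psi(\dot g))$. The copies of $p$ on the sets $A'_\xi$, $\xi\in I_\beta$, have pairwise disjoint supports. So each condition of the remaining iteration is compatible with one of them, and the generic filter contains one. This contradicts \eqref{eq:code}, because $x\le^*g_\xi$. Thus $\PP_\gamma$ forces $x\in B(\psi(\dot g))$ over $V[g|\beta]$. Reflection and the L\"owenheim--Skolem theorem now give $N$.

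By the claim, $F$ is $\boldsymbol\Sigma^1_2$, so it is a union of $\aleph_1$ Borel sets \cite[Theorem~25.19]{Je}. Let $F'$ be one of them. By the Kechris--Louveau--Woodin theorem \cite[Theorem~21.22]{Ke}, either some $F_\sigma$ set lies between $F'$ and $F$, or there is a Cantor set $C$ in which $C\setminus F$ is countable and dense. In the second case $F\cap C$ is not $F_\sigma$, by Baire's theorem, contrary to our assumption. Hence $F=\bigcup_{\xi<\omega_1}C_\xi$ with each $C_\xi$ closed.

Any $\aleph_1$ reals of $V[g]$ lie in an intermediate model, over which dominating and Cohen reals are added. So $\mathfrak b>\aleph_1$, and no non-empty Polish space is a union of $\aleph_1$ nowhere dense sets. Suppose that no countable family of the $C_\xi$ covers $F$, and choose $x_\xi\in F\setminus\bigcup_{\eta<\xi}C_\eta$. Since $\mathfrak b>\aleph_1$, one compact set $K$ contains $x_\xi$ for uncountably many $\xi$. Since $F\cap K$ is $\sigma$-compact, so does some compact $L\subseteq F$.

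Let $O$ be the union of the relatively open subsets of $L$ that are covered by countably many $C_\xi$. Then $O$ is itself covered by countably many $C_\xi$. If $L\setminus O$ were non-empty, some $C_\xi$ would have an interior point in it, contrary to the definition of $O$. So $L=O$ is covered by countably many $C_\xi$, which contradicts the choice of the $x_\xi$. Therefore $F$ is $F_\sigma$.
\end{proof}

\end{document}
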